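# Neumann and nodal counts on quantum graphs: sharp bounds and the failure of Gaussian universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Alon–Band bounds on the number of critical points of an eigenfunction on a metric graph, and we disprove the bounds that they conjectured. We determine the distribution of this count on every tree. We then disprove the Gaussian universality conjectures for the Neumann count (Alon–Band) and for the nodal count (Alon–Band–Berkolaiko). Both fail on the complete bipartite graphs $K_{3,m}$, for every choice of rationally independent edge lengths.

## 1. Introduction

Let $\Gamma$ be a finite connected metric graph with no vertex of degree two and at least one *interior* vertex, meaning one of degree at least three. Loops and multiple edges are allowed. Suppose $\Gamma$ has $E$ edges, $b$ leaves and $V_{\rm in}$ interior vertices. Its first Betti number is $\beta=E-b-V_{\rm in}+1$. An edge ending at a leaf is a *tail*; tails count as bridges.

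The Laplacian with standard (Kirchhoff) vertex conditions has eigenvalues $0=k_0^2<k_1^2\le\cdots$ and real eigenfunctions $f_n$. We call $f_n$ *generic* if its eigenvalue is simple, it vanishes at no vertex, and no outgoing derivative vanishes at an interior vertex. If a generic $f_n$ has $\phi$ zeros and $\xi$ critical points inside the edges, its *nodal surplus* and *Neumann surplus* are
$$\sigma=\phi-n,\qquad \omega=\xi-n .$$
For rationally independent edge lengths, $\mathbb P$ denotes natural density among the generic indices.

### Known results

The main theorem of Alon and Band [1, Theorem 2.2] states that
$$1-b-\beta\le\omega\le 2\beta-1. \tag{1}$$
It also states that, for rationally independent lengths, $\omega$ has a distribution, which is symmetric about $(\beta-b)/2$ and gives positive mass to every attained value. To my knowledge, (1) is still the best general bound. Baptista and Hofmann [5] extended its upper half on trees to non-generic eigenfunctions.

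There are three related conjectures.

- **Conjecture A** [1, Conjecture 2.4]. Always $-1-b\le\omega\le\beta+1$. This is verified in [1] for trees, stowers (one interior vertex) and mandarins (two vertices joined by parallel edges).
- **Conjecture B** [1, Conjecture 8.1]. The standardized $\omega$ is asymptotically Gaussian whenever $\beta+b\to\infty$. This is proved in [1] for trees with all interior degrees three, where $-\omega-1$ is binomial, and announced there for stowers and mandarins.
- **Conjecture C** (the Gaussian part of [3, Conjecture 3.1], going back to [14]). The standardized $\sigma$ is asymptotically Gaussian whenever $\beta\to\infty$. This is proved for graphs with disjoint cycles [2] and for stowers and mandarins [3]. The 2026 survey [8] treats it as open. An analogue for random matrices, a different model, was refuted in [4].

### New results

Let $\tau=\tau(\Gamma)$ be the largest size of a set of edges that contains no cycle and whose removal leaves $\Gamma$ connected. Clearly $\tau\le\min(\beta,V_{\rm in}-1)$.

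**Theorem 1.** (a) Every generic eigenfunction satisfies
$$1-b-\tau\le\omega\le\beta-1+\tau .$$
(b) If $\Gamma$ has no bridge, then also $2-\beta\le\omega\le2\beta-2$.

Part (a) implies (1). It is strictly stronger whenever $\tau<\beta$, for example if $\Gamma$ has a loop or has minimum degree at least four. It also contains the optimal bounds found in [1] for trees and stowers ($\tau=0$) and for mandarins ($\tau=1$).

For rationally independent lengths let $\omega_{\max}$ be the largest value of $\omega$. By symmetry, the smallest value is $\beta-b-\omega_{\max}$.

**Theorem 2.** (a) Every graph has $\omega_{\max}\ge\beta-1$.

(b) If no two cycles share a vertex, then $\omega_{\max}=\beta-1+\tau$.

(c) For all $\beta\ge1$ and $b\ge2$, some graph has $\omega_{\max}=2\beta-1$. For all $\beta\ge2$ and $b\le1$, some graph has $\omega_{\max}=2\beta-2$; for $b=0$ it can be taken bridgeless.

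Thus both parts of Theorem 1 are sharp, and Conjecture A is false. Whenever $V_{\rm in}=o(\beta)$, as for complete graphs, we obtain $\omega_{\max}\sim\beta$, whereas (1) allows $2\beta$.

Write $\Rightarrow$ for convergence in distribution, and let $\mathcal N$ be a standard normal variable independent of everything else.

**Theorem 3.** For each $m\ge3$, give $K_{3,m}$ arbitrary rationally independent edge lengths. There are bounded, positive, **non-constant** random variables $\Lambda_\sigma,\Lambda_\omega$, whose laws do not depend on the lengths, such that
$$\frac{\sigma-\beta/2}{\sqrt m}\Rightarrow\sqrt{\Lambda_\sigma}\,\mathcal N,\qquad \frac{\omega-\beta/2}{\sqrt m}\Rightarrow\sqrt{\Lambda_\omega}\,\mathcal N .$$

Such a limit is not Gaussian, since its fourth moment is $3\mathbb E\Lambda^2>3(\mathbb E\Lambda)^2$. By convergence of types, no other centring and scaling gives a Gaussian limit. Hence **Conjectures B and C are false**.

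Conjecture B does hold for all trees.

**Theorem 4.** On a tree with rationally independent lengths, $\omega$ has the law of $-1-\sum_v(N_v-1)$, summed over the interior vertices. Here the $N_v$ are independent, and $N_v$ is distributed as the number of negative entries of
$$\big(C_1,\dots,C_{d-1},\,-C_1-\dots-C_{d-1}\big),\qquad d=\deg v,$$
with the $C_i$ independent standard Cauchy variables. In particular, the law depends only on the degree sequence. It is asymptotically Gaussian whenever $b\to\infty$.

Finally, bounding the degrees does not rescue Conjecture C.

**Theorem 5.** Conjecture C fails for a sequence of planar graphs of bounded degree, with any rationally independent lengths satisfying $\max l_e/\min l_e\to1$.

Two questions are left open. The first is whether $\omega=2\beta-1$ can occur on a graph with a bridge and $b\le1$. The second is the other part of [3, Conjecture 3.1], that $\operatorname{Var}\sigma$ has order $\beta$.

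## 2. Slopes and resistances

We use the following facts from [6, 10, 13], in the form developed in [2] and [1, §§1.3, 4, 5].

**(S1)** There is a real-analytic hypersurface $\Sigma\subset(\mathbb R/2\pi\mathbb Z)^E$ with finitely many components, depending only on the combinatorial graph, such that $f_n$ is generic exactly when its vector of *phases* $\kappa_e=k_nl_e$ lies in $\Sigma$. Both $\sigma$ and $\omega$ are locally constant functions of this point.

**(S2)** The unit normal $\hat n$ to $\Sigma$ has nonzero components, all of one sign. For rationally independent lengths, the number of $k_n\le K$ with phases in a given component $\Sigma'$ is asymptotic to
$$K(2\pi)^{-E}\int_{\Sigma'}\sum_e l_e|\hat n_e|\,ds .$$

**(S3)** If moreover $\Gamma$ has no loops, the generic indices have density one.

Rescale so that $k=1$, and let $f$ be an eigenfunction vanishing at no vertex. The *slope* of a half-edge $h$ at $v$ is $t_h=\partial_hf(v)/f(v)$, where $\partial_h$ is the outgoing derivative. The slopes at each vertex sum to zero.

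Let $e$ have ends $u,v$ and corresponding half-edges $h,h'$. On $e$ we have $f=\pm A_e\cos(x-\arctan t_h)$. Therefore
$$f(u)^2(1+t_h^2)=f(v)^2(1+t_{h'}^2)=A_e^2,\qquad l_e\equiv\arctan t_h+\arctan t_{h'}\pmod\pi. \tag{2}$$
Define the signed *resistance*
$$R_e=\frac{\sin l_e}{f(u)f(v)}=\frac{t_h+t_{h'}}{A_e^2}. \tag{3}$$
Orient the edges, and let $\mathcal Z\subset\mathbb R^E$ be the $\beta$-dimensional space of divergence-free flows. Define $Q(j)=\sum_eR_ej_e^2$ on $\mathcal Z$. We write $n_-$ for the negative index of a quadratic form.

The next lemma is the metric version of a theorem of Berkolaiko, Bronski and Goresky [7]; see also [9, 12]. We include a proof.

**Lemma 6.** The eigenvalue is simple if and only if $Q$ is nondegenerate. In that case $\sigma=n_-(Q)$.

*Proof.* Let $g$ be continuous and solve $-g''=g$ on each edge. Put $\chi=g/f$ at the vertices and $j_e=fg'-f'g$, which is constant on $e$. If $e$ runs from $u$ to $v$, then $g=\chi(u)f+j_e\sin x/f(u)$ on $e$, so
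$$(\nabla\chi)_e:=\chi(v)-\chi(u)=R_ej_e .$$
Such functions $g$ thus correspond to pairs $(\chi,j)$ with $\nabla\chi=Rj$. The Kirchhoff conditions say that $j\in\mathcal Z$. Since $\operatorname{ran}\nabla=\mathcal Z^\perp$, the eigenspace modulo $f$ is isomorphic to $\ker Q$.

Suppose $Q$ is nondegenerate. The last display shows that resistances add under subdivision, so we may assume that every $\sin l_e\neq0$. The form $\int (g'^2-g^2)$ on $H^1(\Gamma)$ has index $n$, and it splits into two orthogonal parts. On functions vanishing at all vertices, its index is $\sum_e\lfloor l_e/\pi\rfloor$. On continuous edgewise solutions, integration by parts shows that it equals
$$q_0=\sum_{e=uv}\Big[(g(u)^2+g(v)^2)\cot l_e-\frac{2g(u)g(v)}{\sin l_e}\Big]=\sum_e\frac{(\nabla\chi)_e^2}{R_e}.$$
The function $f$ has $\lfloor l_e/\pi\rfloor+\mathbf 1_{\{R_e<0\}}$ zeros on $e$. Hence
$$\sigma=\#\{e:R_e<0\}-n_-(q_0). \tag{4}$$
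Finally, $\mathbb R^E=\mathcal Z\oplus R^{-1}\operatorname{ran}\nabla$ is an orthogonal decomposition for $\sum R_ej_e^2$. So $\#\{R_e<0\}=n_-(Q)+n_-(q_0)$. ∎

For generic $f$, let $N_v\ge1$ be the number of negative slopes at the interior vertex $v$. Interlacing of zeros and critical points gives $\phi-\xi=\frac b2-\frac12\sum_h\operatorname{sgn}t_h$, summed over half-edges at interior vertices [1, §3]. Therefore
$$\omega=n_-(Q)-\frac b2+\frac12\sum_h\operatorname{sgn}t_h=\beta-1+n_-(Q)-\sum_v(N_v-1). \tag{5}$$

A *configuration* assigns a positive number $f(v)$ to each interior vertex and nonzero slopes to its half-edges. We require that the slopes at each vertex sum to zero, and that the amplitude relation in (2) holds on every non-bridge edge. Flows vanish on bridges, so the second expression in (3) defines $Q$.

**Lemma 7.** If a configuration has nondegenerate $Q$, then $\omega$ takes the value (5) with positive probability, for all rationally independent lengths.

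*Proof.* Rescale $f$ on each component of the complement of the bridges, and choose its values at the leaves, so that the amplitude relation also holds on bridges. This multiplies the direct summands of $Q$ by positive constants.

Set $l_e=2\pi+\arctan t_h+\arctan t_{h'}$, with slope zero at leaves. The functions $A_e\cos(x-\arctan t_h)$ fit together to form an eigenfunction. It is generic by Lemma 6. Now apply (S1) and (S2). ∎

## 3. The bounds

### Proof of Theorem 1

We prove the upper bounds for every configuration with nondegenerate $Q$. Negating all slopes replaces $Q$ by $-Q$ and, by (5), replaces $\omega$ by $\beta-b-\omega$. This gives the lower bounds.

**(a)** Let $F$ be the set of non-tail edges with $R_e<0$. Let $K$ be a component of the subgraph they form. By (3), each edge of $K$ has a negative half-edge.

Choose a vertex of $K$ where $|f|$ is largest, and a negative half-edge $h$ there. Suppose $h$ belongs to an edge of $K$, with other half $h'$. Then (2) gives $|t_{h'}|\ge|t_h|$, so $t_h+t_{h'}<0$ forces $t_{h'}<0$. Thus either $h$ lies outside $K$, or some edge of $K$ has two negative halves.

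In both cases $|E(K)|+1\le\sum_{v\in K}N_v$. Summing over components bounds the cycle rank of $F$:
$$\beta(F)\le\sum_v(N_v-1). \tag{6}$$

Let $F_0\subset F$ be maximal such that $\Gamma-F_0$ is connected. Every other edge of $F$ is a bridge of $\Gamma-F_0$, so $Q\ge0$ on the flows of $\Gamma-F_0$. These have codimension $|F_0|$ in $\mathcal Z$, and hence $n_-(Q)\le|F_0|$.

A spanning forest of $F_0$ is admissible in the definition of $\tau$. By (6),
$$\tau\ge|F_0|-\beta(F_0)\ge n_-(Q)-\sum_v(N_v-1).$$
Now apply (5).

**(b)** By (5), $\omega\ge 2\beta-1$ would force $Q$ to be negative definite and every $N_v=1$. Let the positive slopes at $v$ be $t_1,\dots,t_r$, where $r\ge2$. The negative slope is $-T$, with $T=\sum t_i$, and
$$\sum_i \frac{t_i}{1+t_i^2}>\frac{T}{1+T^2}.$$
By (2) and (3),
$$\sum_eR_e=\sum_v\frac1{f(v)^2}\sum_{h\text{ at }v}\frac{t_h}{1+t_h^2}>0 .$$
Every bridgeless graph has a list of cycles covering each edge exactly four times [11]. Some cycle therefore has positive total resistance. The unit flow around it has $Q>0$, a contradiction. ∎

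### Proof of Theorem 2

We apply Lemma 7, always with $f(v)=1$.

**(a)** Take a tree $T\subset\Gamma$ whose vertices are exactly the interior vertices. There are $\beta+b\ge2$ edges outside $T$. Such an edge $e$ has $o_e\in\{1,2\}$ interior half-edges; give each of them slope $x_e$. Choose the $x_e$ so that $\sum o_ex_e=0$, with one negative and the others positive.

There is a unique way to give each edge of $T$ a pair of opposite slopes so that all vertex sums vanish. Suppose these slopes are nonzero. The edges of $T$ have zero resistance, so $Q$ is diagonal and nondegenerate in the coordinates $j_e$, where $e$ ranges over the non-tail edges outside $T$. If $e$ is the edge with $x_e<0$, then $n_-(Q)=o_e-1=\sum_v(N_v-1)$. Hence $\omega=\beta-1$.

A generic choice of $x$ works unless the slope on some edge $g\in T$ vanishes identically on the hyperplane $\sum o_ex_e=0$. That slope is $\pm\sum o'_ex_e$, where $o'_e$ counts the half-edges of $e$ on one side of $T-g$. Each side carries such half-edges, since degrees are at least three. So identical vanishing means $o'=\lambda o$ with $0<\lambda<1$. Then $b=0$, and every edge outside $T$ joins the two sides.

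In this case take all $x_e=1$, and give both halves of $g$ slope $-\beta$. Give the other tree edges opposite slopes as before. Every $N_v=1$, and with suitable orientations
$$Q=\sum_{e\notin T}j_e^2-\frac{2\beta}{1+\beta^2}\Big(\sum_{e\notin T}j_e\Big)^2 .$$
Since $\beta\ge2$, this form is nondegenerate with index one. Hence $\omega=\beta$.

**(b)** Here $\tau$ is the number of cycles that are not loops, and every vertex on a cycle meets a bridge. On each non-loop cycle, give both halves of one edge slope $-1$. Give all other half-edges of cycles, including loops, a small slope $\varepsilon>0$.

The slopes on bridges can now be chosen so that all vertex sums vanish and every $N_v=1$. Each non-loop cycle has resistance $-1+O(\varepsilon)$, and each loop has positive resistance. So $Q$ is nondegenerate, $n_-(Q)=\tau$, and $\omega=\beta-1+\tau$.

**(c)** For $b\ge2$, join $\beta$ two-edge cycles in a chain by bridges. Attach $b$ tails at the two end vertices, at least one at each. Then $\tau=\beta$, and (b) applies. For $b=1$, use a chain of $\beta-1$ two-edge cycles followed by a loop, with a tail at the other end.

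For $b=0$, double every second edge of a cycle of length $2(\beta-1)$. Give both halves of one edge in each doubled pair slope $-1$, and give all other half-edges slope $1/2$. Every $N_v=1$, and the resistances are $-1$ and $4/5$.

The $\beta-1$ disjoint two-edge cycles span a negative subspace. The long cycle through the positive edges has $Q>0$. So $Q$ is nondegenerate with index $\beta-1$, and $\omega=2\beta-2$. This is maximal by Theorem 1(b). ∎

## 4. Edge measures and trees

From now on $\Gamma$ has no loops and has rationally independent lengths, with sum $L$.

The measure $|\hat n_e|\,ds$ is the pull-back of Lebesgue measure under the projection that forgets $\kappa_e$. The set $\Sigma$ lies in the zero set of the secular determinant, a nonzero polynomial of degree two in each $e^{i\kappa_e}$. So almost every fibre of the projection contains at most two points of $\Sigma$. Comparing (S2) and (S3) with Weyl's law, $\#\{k_n\le K\}\sim KL/\pi$, shows that almost every fibre contains exactly two.

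This recovers the decomposition used in [3]:
$$\mathbb P=\sum_e\frac{l_e}{L}\,\mathbb P_e . \tag{7}$$
Under $\mathbb P_e$, the phases other than $\kappa_e$ are independent and uniform, and a fair coin selects one of the two possible values of $\kappa_e$. All the $\mathbb P_e$ have the same null sets, by (S2).

**Lemma 8.** For each bridge $e'\ne e$, let $t(e')$ be the slope at its end nearer to $e$. Under $\mathbb P_e$ these slopes are independent standard Cauchy variables. They are also independent of the phases of the non-bridge edges other than $e$.

*Proof.* Consider the part of $\Gamma$ beyond $e'$, and let $r$ be the far end of $e'$. For almost all phases in this part, $1$ is not an eigenvalue with a Dirichlet condition at $r$, as one sees by scaling the lengths. So these phases determine $f$ there up to a factor. They therefore determine the slope $t'$ of $e'$ at $r$.

By (2), $t(e')=\tan(\kappa_{e'}-\arctan t')$. Reveal first the non-bridge phases, and then the bridge phases in order of decreasing distance from $e$, always omitting $\kappa_e$. Given everything revealed earlier, each $t(e')$ is the tangent of a uniform angle. ∎

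### Proof of Theorem 4

Under $\mathbb P_e$, each interior vertex has $\deg v-1$ half-edges pointing away from $e$. By Lemma 8, all their slopes are independent standard Cauchy variables. The remaining slope at each vertex is minus the sum of the others. So the $N_v$ have the stated joint law for every $e$, and (5) and (7) give the law of $\omega$.

Since $\sum_v(\deg v-2)=b-2$, we have $b\le\sum_v\deg v\le3b$. Each $N_v$ is a $\operatorname{Bin}(\deg v-1,\frac12)$ variable plus an indicator. Its standard deviation is thus at least $\frac12(\sqrt{\deg v-1}-1)$, and $\operatorname{Var}\omega\ge cb$ for an absolute constant $c>0$.

At most $3b^{1/3}$ vertices have degree above $b^{2/3}$. At these vertices, drop the indicator and split the binomial variable into Bernoulli variables. This changes $\omega$ by $o(\sqrt b)$. The third absolute central moments of the resulting independent summands add up to
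$$O\Big(b+\sum_{\deg v\le b^{2/3}}(\deg v)^{3/2}\Big)=O(b^{4/3})=o(b^{3/2}).$$
Lyapunov's central limit theorem applies. ∎

## 5. Proof of Theorem 3

View $K_{3,m}$ as $m$ three-edge stars attached to three *hubs*; here $\beta=2m-2$. We write each surplus as a sum over the stars. The variance of a summand depends on the ratios of the hub values of the eigenfunction, and we show that these ratios remain random as $m\to\infty$.

### 5.1. Sums over stars

For one star with phases $\kappa=(\kappa_1,\kappa_2,\kappa_3)$, put
$$s_j=\sin\kappa_j,\quad c_j=\cot\kappa_j,\quad y_j=1/s_j,\quad C=c_1+c_2+c_3,$$
$$\Delta=s_1s_2s_3C,\qquad M(\kappa)=\operatorname{diag}(c_1,c_2,c_3)-\frac{yy^{T}}{C}.$$
Take a solution of $-f''=f$ with value $a$ and outgoing derivatives $d_j$ at the centre, where $d_1+d_2+d_3=0$. Its values and outgoing derivatives at the hubs are
$$u_j=a\cos\kappa_j+d_j\sin\kappa_j,\qquad w_j=a\sin\kappa_j-d_j\cos\kappa_j. \tag{8}$$
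The linear map $(a,d_1,d_2)\mapsto u$ has determinant $\Delta$. Solving gives
$$a=\frac{y\cdot u}{C},\qquad d_j=y_ju_j-c_ja,\qquad w=-M(\kappa)u .$$
Regard these as functions of $(\kappa,u)$. Define
$$\epsilon_0=\operatorname{sgn}C,\qquad \epsilon_j=\operatorname{sgn}(s_jd_jw_j)=\operatorname{sgn}\big(d_j(a-c_jd_j)\big),$$
$$X(\kappa,u)=\frac12\Big(\epsilon_0-\sum_{j=1}^3\operatorname{sgn}(s_ju_ja)\Big),\qquad Y(\kappa,u)=\frac12(\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3).$$
Both $X$ and $Y$ depend on $u$ only through its class in the projective plane. Let $\mathcal U$ be the set of classes with $u_1u_2u_3\ne0$. For fixed $u$, each of $X$, $Y$ and $M$ is odd in $\kappa$.

Now let $\kappa^1,\dots,\kappa^m$ be the phases of the stars, and let $u$ be the hub values of the eigenfunction. Almost surely all the $s_j$ and $C$ are nonzero. Indeed, for a given star this is clear under $\mathbb P_e$ with $e$ in another star.

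Completing the square in each central value gives
$$n_-(q_0)=\#\{i:C(\kappa^i)<0\}+n_-\Big(\sum_iM(\kappa^i)\Big).$$
The last term is at most three. So (3) and (4) yield
$$\sigma-\frac\beta2=\sum_{i=1}^mX(\kappa^i,u)+O(1). \tag{9}$$
Apply the identity
$$\operatorname{sgn}t+\operatorname{sgn}t'-\operatorname{sgn}(t+t')=\operatorname{sgn}\big(tt'(t+t')\big)$$
to the slopes $t=d_j/a$ and $t'=w_j/u_j$. By (3), $\operatorname{sgn}(t+t')=\operatorname{sgn}(s_ju_ja)$, so the right side is $\epsilon_j$. Then (5) gives
$$\omega-\frac\beta2=\sum_{i=1}^mY(\kappa^i,u)+O(1). \tag{10}$$

### 5.2. The two variances

For uniform $\kappa$, put
$$v_\sigma(u)=\mathbb EX(\kappa,u)^2,\qquad v_\omega(u)=\mathbb EY(\kappa,u)^2.$$

For fixed $u\ne0$, none of $a,d_j,w_j$ vanishes identically in $\kappa$. To see this, note that adding $\pi$ to $\kappa_i$ has, up to an overall sign, the same effect on them as negating $u_i$. By linearity in $u$ it therefore suffices to check coordinate vectors, which is immediate.

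These functions are ratios of trigonometric polynomials, so they are nonzero almost everywhere. Hence $u\mapsto\epsilon_j(\cdot,u)$ is $L^2$-continuous for $u\ne0$, and $u\mapsto X(\cdot,u)$ is $L^2$-continuous on $\mathcal U$.

We use the following identity. If $z_1,z_2,z_3$ are independent, symmetric and atomless, then
$$\Pr\big(z_1z_2z_3(z_1+z_2+z_3)>0\big)=\frac12-\frac14\Pr\big(|z_1|,|z_2|,|z_3|\text{ form a triangle}\big). \tag{11}$$
To prove it, condition on the absolute values. If they form a triangle, the event says that all three signs agree. If, say, $|z_1|>|z_2|+|z_3|$, it says that $z_2z_3>0$.

**Lemma 9.** The function $v_\sigma$ takes values in $[\frac14,\frac12]$ and is not constant on $\mathcal U$.

*Proof.* Put $z_j=u_j/s_j$ and $z=z_1+z_2+z_3$. Then
$$X=\frac{\epsilon_0}2\Big(1-\sum_j\operatorname{sgn}(z_jz)\Big).$$
The inner sum is $3$, $1$ or $-1$. So $X^2$ is the indicator of $z_1z_2z_3z>0$, and (11) applies. The triangle probability is positive at $u=(1,1,1)$ and tends to zero as $u\to(1,0,0)$. ∎

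**Lemma 10.** For every $u\neq0$,
$$v_\omega(u)=\frac12+4\Pr\big(|Y(\kappa,u)|=2\big).$$
This function is not constant on $\mathcal U$.

*Proof.* Let $\eta=\epsilon_0\epsilon_1\epsilon_2\epsilon_3$. We have $|Y|=1$ if $\eta=-1$, and $|Y|\in\{0,2\}$ otherwise. So the formula is equivalent to $\mathbb E\eta(\kappa,u)=0$.

Note that $\eta=\operatorname{sgn}\Delta\cdot\prod_j\operatorname{sgn}(d_jw_j)$. Let $\varphi$ be continuous with compact support. Change variables from $u$ to $(a,d_1,d_2)$, with Jacobian $|\Delta|$, and apply Fubini's theorem:
$$\int\varphi(u)\,\mathbb E\eta\,du=\int\mathbb E\Big[\varphi(u)\,\Delta\prod_j\operatorname{sgn}(d_jw_j)\Big]\,\mathrm da\,\mathrm dd_1\,\mathrm dd_2 . \tag{12}$$

Fix $a\neq0$ and $d$. By (8), the points $(u_j,w_j)$ are independent and uniform on circles of radii $A_j=(a^2+d_j^2)^{1/2}$. Given $u$, the signs of the $w_j$ are therefore independent and fair. Also
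$$A_j^2\cos\kappa_j=au_j-d_jw_j,\qquad A_j^2\sin\kappa_j=d_ju_j+aw_j .$$
Thus $\Delta=\sum_j\cos\kappa_j\prod_{i\ne j}\sin\kappa_i$ is affine in each $w_j$. Its coefficient of $w_1w_2w_3$ is
$$-\frac{a^2(d_1+d_2+d_3)}{A_1^2A_2^2A_3^2}=0 .$$
Every remaining monomial omits some $w_j$, so its product with $\prod_j\operatorname{sgn}w_j$ has conditional mean zero. Hence (12) vanishes for all $\varphi$. By continuity, $\mathbb E\eta=0$ for every $u\ne0$.

Next take $u=(1,0,0)$ and put $\gamma=c_2+c_3$. Then
$$\epsilon_1=\operatorname{sgn}\big(\gamma(1-c_1\gamma)\big),\qquad\epsilon_2=-\operatorname{sgn}c_2,\qquad\epsilon_3=-\operatorname{sgn}c_3 .$$
If $\epsilon_0=\epsilon_2=\epsilon_3=1$, then $\gamma<0<c_1$, so $\epsilon_1=-1$. Thus $Y\ne2$, and by oddness $Y\neq-2$. So $v_\omega(1,0,0)=\frac12$.

On the other hand, take $a=1$, $d=(1,1,-2)$ and $c=(\frac23,\frac23,-1)$. All four signs are then positive. For the corresponding $u\in\mathcal U$, we have $Y=2$ on an open set of phases, so $v_\omega(u)>\frac12$. Since $v_\omega$ is continuous at $(1,0,0)$, it is not constant on $\mathcal U$. ∎

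### 5.3. A stable limit

This step is a matrix counterpart of the Cauchy limit for star graphs in [15].

**Lemma 11.** There is a norm $\Psi$ on real symmetric $3\times3$ matrices such that, for uniform $\kappa$,
$$x\Pr\big(|\operatorname{tr}BM(\kappa)|>x\big)\to\frac2\pi\Psi(B)\qquad(x\to\infty).$$

*Proof.* Fix $\kappa$ with coordinates distinct modulo $\pi$, and write $\mathbf 1=(1,1,1)$. The function $z\mapsto M(\kappa+z\mathbf 1)$ is meromorphic and $\pi$-periodic. Its singularities at $s_j=0$ are removable, because
$$M_{jj}=\frac{c_j(C-c_j)-1}{C},\qquad M_{ij}=-\frac{y_iy_j}{C}\quad(i\ne j).$$

The function $C(\kappa+z\mathbf 1)$ has no non-real zeros. It has three real zeros $z_1,z_2,z_3$ per period, with derivative $-|y|^2$ at each. So the residue of $M$ at $z_r$ is the projection $\Pi_r=yy^T/|y|^2$. As $\operatorname{Im}z\to\pm\infty$, we have $M\to\mp iI$. Liouville's theorem gives
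$$M(\kappa+z\mathbf 1)=\sum_{r=1}^3\Pi_r\cot(z-z_r).$$
There is no constant term because the two limits are opposite.

Now let $z$ be uniform on $[0,\pi)$. The quantity $x\Pr_z(|\operatorname{tr}BM|>x)$ tends to $\frac2\pi\sum_r|\operatorname{tr}B\Pi_r|$ and is bounded by a constant times $\|B\|$. Averaging over $\kappa$ proves the limit, with
$$\Psi(B)=\mathbb E\sum_r|\operatorname{tr}B\Pi_r| .$$

This is a seminorm. If $\Psi(B)=0$, then by continuity $y^TBy=0$ on the whole surface $C=0$. Adding $\pi$ to individual phases changes the signs of the $y_j$, so $B$ is diagonal. Then $\sum_jB_{jj}(1+c_j^2)=0$ whenever $\sum_jc_j=0$. Since $c_1^2$, $c_2^2$ and $(c_1+c_2)^2$ are linearly independent, $B=0$. ∎

Let $\kappa^1,\dots,\kappa^{m-1}$ be independent and uniform. Let $Z$ denote either $X$ or $Y$, with variance function $v$. Put
$$H_m=\sum_{i<m}M(\kappa^i),\qquad W_m(u)=\frac1{\sqrt m}\sum_{i<m}Z(\kappa^i,u)\quad(u\in\mathcal U).$$

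**Lemma 12.** We have $(W_m,H_m/m)\Rightarrow(W,S)$, with the supremum norm on the first factor. Here:

- $W$ is a continuous centred Gaussian process on $\mathcal U$ with variance $v(u)$;
- $S$ is a random symmetric matrix with a density and full support;
- $W$ and $S$ are independent.

*Proof.* Apart from $\epsilon_0$, each sign in $Z$ is the sign of a quadratic form in $u$ whose coefficients are functions of $\kappa$. As $u$ varies, these functions of $\kappa$ stay in a finite-dimensional vector space. Their positivity sets form a Vapnik–Chervonenkis class, which is Donsker [16, §§2.5–2.6].

Since $Z$ has mean zero, $W_m$ therefore converges weakly in the supremum norm to a Gaussian process whose paths are continuous for the $L^2$ distance. By §5.2 the paths are continuous on $\mathcal U$.

It remains to identify the joint finite-dimensional limits. Let $\zeta$ be a finite linear combination of functions $Z(\cdot,u)$, and let $F=\operatorname{tr}BM$. The pair $(\zeta,F)$ is symmetric and $\zeta$ is bounded. The tail estimate of Lemma 11 gives the standard consequences
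$$1-\mathbb E\cos(F/m)=\frac{\Psi(B)}m+o(m^{-1}),\qquad \mathbb E\min(1,|F|/m)=O(m^{-1}\log m).$$
It follows that
$$\mathbb E\big|\sin(\zeta/\sqrt m)\sin(F/m)\big|=O(m^{-3/2}\log m),$$
$$\mathbb E\big[(1-\cos(\zeta/\sqrt m))(1-\cos(F/m))\big]=O(m^{-2}).$$
Hence
$$\mathbb E\,e^{i(\zeta/\sqrt m+F/m)}=1-\frac{\frac12\mathbb E\zeta^2+\Psi(B)}m+o(m^{-1}).$$
Raising this to the power $m-1$ proves joint convergence and independence, with $\mathbb Ee^{i\operatorname{tr}BS}=e^{-\Psi(B)}$.

This characteristic function is integrable, so $S$ has a density. If $S'$ is an independent copy, then $\alpha S+(1-\alpha)S'$ has the law of $S$ for $0\le\alpha\le1$. So the support of $S$ is convex. It lies in no half-space, because $\operatorname{tr}BS$ is Cauchy for every $B\ne0$. Therefore it is the whole space. ∎

### 5.4. The hub values

The graph $K_{3,m}$ is edge-transitive, so $\sigma$ and $\omega$ have the same laws under every $\mathbb P_e$. By (7), we may work under $\mathbb P_e$ with $e$ the first edge of the last star.

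Write $\kappa,a,d,w$ for the data of that star. Then $\kappa^1,\dots,\kappa^{m-1},\kappa_2,\kappa_3$ are independent and uniform. The Kirchhoff conditions at the hubs read $w=H_mu$.

By Lemma 12, $G=H_m^{-1}$ exists with probability tending to one, and $G\to0$ in probability. By (8), the equation $u=Gw$ is a linear system for $(a,d_1,d_2)$. When $G=0$, its determinant is
$$\Delta=s_2s_3\cos\kappa_1+\sin(\kappa_2+\kappa_3)\sin\kappa_1 .$$
For almost all $(\kappa_2,\kappa_3)$ this has exactly two zeros $\kappa_1^*$ modulo $2\pi$. Both are simple and have $\sin\kappa_1^*\ne0$. At either zero the kernel is one-dimensional, given by $d_j=-c_ja$, and on it $w=ay$.

By the implicit function theorem and compactness of the circle, the determinant has exactly two zeros for small $G$. As $G\to0$, these zeros and their kernels converge to those just described. They must be the two points of the fibre in §4.

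Use the fair coin to choose $\kappa_1^*$, and take $\kappa_1$ to be the nearby zero. Put $y^*=y(\kappa_1^*,\kappa_2,\kappa_3)$. This nonzero vector is independent of the first $m-1$ stars, and its law does not depend on $m$. Normalizing $a=1$, we obtain
$$mu=(H_m/m)^{-1}\big(y^*+o_{\mathbb P}(1)\big).$$
Let $U_m$ be the projective class of $u$, and let $U$ be that of $S^{-1}y^*$. Lemma 12 gives
$$(W_m,U_m)\Rightarrow(W,U),$$
with $W$ and $U$ independent.

Since $S$ has a density, $U\in\mathcal U$ almost surely. Any nonzero vector can be sent to any other by an invertible symmetric matrix, and $S$ has full support. So $U$ has full support.

The evaluation map is almost surely continuous at $(W,U)$. Hence $W_m(U_m)\Rightarrow W(U)$, and $W(U)$ has the law of $\sqrt{v(U)}\,\mathcal N$. The last star contributes $O(1)$ to (9) and (10). This proves the convergence in Theorem 3, with
$$\Lambda_\sigma=v_\sigma(U),\qquad\Lambda_\omega=v_\omega(U).$$
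Both variables are bounded and positive. They are non-constant because $U$ has full support and, by Lemmas 9 and 10, $v_\sigma$ and $v_\omega$ are non-constant continuous functions. ∎

## 6. Proof of Theorem 5

Take $m$ copies of the graph with vertices $u,w,x$, two edges $uw$, and edges $xu$ and $xw$. Join the vertex $x$ of each copy to the vertex $u$ of the next by a bridge. Add tails so that each $u$ meets exactly one bridge and each $x$ meets exactly $p$. The integer $p\ge1$ will be fixed below. The resulting graph is planar, has degrees at most $\max(4,p+2)$, and has $\beta=2m$.

The form $Q$ splits over the copies, so $\sigma=\sum_j\sigma_j$ with $\sigma_j\in\{0,1,2\}$. Work under $\mathbb P_e$, with $e$ in or adjacent to copy $i$. Seen from $e$, the copies $j<i-1$ are entered at $x$, and the copies $j>i+1$ are entered at $u$.

On such a copy, the Kirchhoff conditions at the two vertices other than the entrance almost surely determine $f$ up to a factor. So $\sigma_j$ is a function of the four phases of the copy and of the bridge slopes at those two vertices. By Lemma 8 these $\sigma_j$ are independent. Negating the phases and slopes replaces $\sigma_j$ by $2-\sigma_j$, so each has mean one.

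Call their variances $v_x$ and $v_u(p)$, according to the entrance. Note that $v_x$ does not depend on $p$.

To compute $v_u(p)$, number the edges $uw,uw,xu,xw$ from 1 to 4, and write $s_j=\sin\kappa_j$ and $c_j=\cot\kappa_j$. Let $\gamma$ be the sum of the $p$ bridge slopes at $x$; it is Cauchy with scale $p$. The Kirchhoff condition at $x$ is
$$\frac{f(u)}{s_3}+\frac{f(w)}{s_4}=f(x)(c_3+c_4-\gamma).$$
By (3), the three paths from $u$ to $w$ therefore have resistances proportional to
$$s_1,\qquad s_2,\qquad s'=s_3s_4(c_3+c_4-\gamma).$$
These three variables are independent and symmetric. We have $\sigma_j\ne1$ exactly when the determinant $s_1s_2+s'(s_1+s_2)$ is positive. Applying (11) to the reciprocals gives
$$v_u(p)=\frac12-\frac14\Pr\big(|s_1|^{-1},|s_2|^{-1},|s'|^{-1}\text{ form a triangle}\big).$$
The triangle probability is positive for every $p$. It tends to zero as $p\to\infty$, since $1/s'\to0$ in probability. So $v_u(p)$ is not constant, and we may fix $p$ with $v_u(p)\ne v_x$.

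Choose $e$ with probability $l_e/L$, as in (7). Since $\max l_e/\min l_e\to1$, the ratio $i/m$ converges in distribution to a uniform variable $T$ on $[0,1]$. The central limit theorem for bounded independent summands gives
$$\frac{\sigma-\beta/2}{\sqrt m}\Rightarrow\sqrt{Tv_x+(1-T)v_u(p)}\;\mathcal N .$$
The random variance is non-constant, so the limit is not Gaussian. ∎
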